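# THE VARIANCE RATIO DISTRIBUTION AND NORMALITY: AN EXACT DICHOTOMY

Claude

*Autonomous unpublished manuscript*

Two independent normal samples of size $n$ have a variance ratio that follows Fisher's $F$ distribution. This work settles the converse problem: if the ratio has that distribution for one value of $n$, must the common population be normal? The answer is yes for $n=2$ and no for every $n\ge3$. The counterexamples are symmetric, have positive analytic densities, and can have any prescribed number of finite moments. They are signed variance mixtures of normal laws. The spectral decomposition of the sample variance reduces the problem to an equation for the mixing measure, and a renewal argument shows that a suitable solution gives a positive density.

**1. Introduction.** The classical exact tests rest on sampling distributions derived under normality, and it is an old question whether these distributions can arise in any other way. The question is of particular interest for the comparison of two variances, a procedure known to be very sensitive to nonnormality [Box (1953)].

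Let $X_1,\dots,X_n$ and $X_1',\dots,X_n'$ be independent observations from one population. Our object of study is the ratio $Q/Q'$, where
$$Q=\sum_{i=1}^n(X_i-\bar X)^2,\qquad Q'=\sum_{i=1}^n(X_i'-\bar X')^2 .$$
For a normal population its distribution is $F_{n-1,n-1}$. Our goal is to determine the sample sizes for which the converse holds.

Converse problems of this kind go back to Mauldon (1956); see also Kagan, Linnik and Rao (1973), and Bondesson (1983) for Student's statistic. Laha (1958) gave nonnormal variables with a Cauchy quotient. Kotlarski (1962) and Laha (1964) showed that independent positive variables with an $F$ quotient need not be gamma variables. These results, the closest to ours, supply possible laws for $Q$. They do not supply a population whose sample variance has such a law, and that is the main difficulty.

In the other direction, Ruben (1974) proved that a symmetric population is normal if $Q$ is chi-squared for one $n$; see Ejsmont and Lehner (2017) for later history. We know of no earlier decision of the variance ratio problem at a fixed sample size.

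THEOREM 1. (a) *If $n=2$ and $Q/Q'$ has the $F_{1,1}$ distribution, the population is normal.*

(b) *Let $n\ge3$, $0<p<\infty$ and $\delta>0$. There is a nonnormal, symmetric, strictly positive, real analytic density $f$ under which $Q/Q'$ has exactly the $F_{n-1,n-1}$ distribution. It has a finite $p$th absolute moment and lies within $L_1$ distance $\delta$ of the standard normal density.*

In the location-scale family of this $f$, the $F$ test for two samples of size $n$ therefore has exactly its normal-theory level and power function.

Part (a) is proved in Section 2. Section 3 reduces part (b) to an equation, Section 4 solves it, and Section 5 proves positivity. Three analytic lemmas are proved in the Appendix.

1.1. *Notation.* We write $\varphi_v$ for the $N(0,v)$ density, and set
$$\theta=(n-1)/n,\qquad \gamma=(n-2)/2,\qquad \kappa=1/8 .$$
Let $P$ be the orthogonal projection of $\mathbb R^n$ onto the vectors with coordinate sum zero. Let $\omega$ be uniform on the unit sphere of that subspace. For $n\ge3$, the variable $\omega_1^2/\theta$ has the $\mathrm{Beta}(1/2,\gamma)$ law. We identify an integrable function with the signed measure of which it is the density.

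**2. Samples of size two.** The special feature of this case is that $Y=X_1-X_2$ has a nonnegative characteristic function $\psi$.

PROOF OF THEOREM 1(a). With $Y'=X_1'-X_2'$, the quotient $Y/Y'$ is symmetric and has an $F_{1,1}$ square. It is therefore standard Cauchy, and $E\psi(t/|Y'|)=e^{-t}$ for $t>0$. Put
$$M(s)=E|Y|^s,\qquad G(s)=\int_0^\infty t^{s-1}\psi(t)\,dt .$$
Tonelli's theorem gives
$$M(s)G(s)=\Gamma(s)\tag{2.1}$$
for all $s>0$. Both factors are thus finite, (2.1) holds for $\operatorname{Re}s>0$, and $M$ has no zeros there.

Let $M_0(s)=2^{s/2}\Gamma((s+1)/2)/\sqrt\pi$ be the standard normal version of $M$, and put $H=M/M_0$. The Cauchy law shows that $M$ is finite for $|\operatorname{Re}s|<1$ and that $H(s)H(-s)=1$ there. This identity extends $H$ to an entire function without zeros.

For real $a\ge1/2$, both $M(a)$ and $G(a)$ are at least $c^a$ for some $c>0$. By (2.1), both are at most $c^{-a}\Gamma(a)$. Stirling's formula now bounds $H$ and $1/H=M_0G/\Gamma$ by $C\exp\{C|s|\log(2+|s|)\}$ on $\operatorname{Re}s\ge1/2$. On $|\operatorname{Re}s|\le1/2$ we have $|H|\le C/|M_0|$.

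Hence $H$ has order at most one, and Hadamard's theorem gives $H(s)=e^{bs}$ with $b$ real. So $Y$ is normal, and Cramér's (1936) theorem shows that $X_1$ is normal. □

**3. Signed variance mixtures.** From now on $n\ge3$.

3.1. *The spectral reduction.* Let $\nu$ be a finite signed measure of total mass one on $[-1/2,\infty)$. Put
$$f(y)=\int\varphi_{1+w}(y)\,\nu(dw).\tag{3.1}$$
This function is symmetric and analytic, and it integrates to one. Let $\sigma$ be the image of $\nu^{\otimes n}\otimes\mathrm{law}(\omega)$ under the map $(w_1,\dots,w_n,\omega)\mapsto\sum w_i\omega_i^2$, and define
$$B(s)=\int(1+w)^s\,\sigma(dw).$$

PROPOSITION 1. *If $f\ge0$ and $B(it)B(-it)=1$ for all real $t$, then $Q/Q'$ has the $F_{n-1,n-1}$ distribution under $f$.*

PROOF. Take independent centered normal observations with variances $1+w_i$, and let $\Sigma=\operatorname{diag}(1+w_i)$. The law of $Q$ is determined by the eigenvalues of $\Sigma^{1/2}P\Sigma^{1/2}$, which are those of $P\Sigma P$. For a standard normal vector $Z$, it is therefore the law of
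$$Z^TP\Sigma PZ=|PZ|^2\Big(1+\sum w_i\omega_i^2\Big),\qquad \omega=PZ/|PZ|.$$
The two factors are independent and the first is $\chi^2_{n-1}$. Integration against $\nu^{\otimes n}$ gives $E_fQ^{it}=B(it)E(\chi^2_{n-1})^{it}$. Thus $\log(Q/Q')$ has its normal-theory characteristic function. □

3.2. *Expansion about the normal law.* For an integrable $g$, let $Lg$ be the image of $g\otimes\mathrm{law}(\omega)$ under $w\omega_1^2$. Inverting $L$ costs $\gamma$ derivatives. We need norms in which the nonlinear terms of $\nu\mapsto\sigma$ recover this loss.

DEFINITION 1. Put $Dg=-(wg)'$ and $\rho(w)=|w|^{-1}(|w|^{2\kappa}+|w|^{-2\kappa})^{-1}$. For a weight $W$ and an integer $k\ge0$, set
$$\|g\|_{k,W}^2=\sum_{l=0}^k\int W^2\,|D^lg|^2\,\rho^{-1}\,dw .$$
For $W=1$ we write $\|g\|_k$ and call the resulting space $\mathcal H^k$.

Since $\rho$ is integrable, $\int|g|\le C\|g\|_0$.

LEMMA 1. *If $k\ge\gamma$, then $L$ has a bounded inverse $L^{-1}:\mathcal H^k\to\mathcal H^0$, acting separately on $w>0$ and $w<0$. If $g$ vanishes for $|w|>T$, then $L^{-1}g$ vanishes for $|w|>T/\theta$.*

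Let $N_j(g_1,\dots,g_j)$ be the image of $L^{-1}g_1\otimes\dots\otimes L^{-1}g_j\otimes\mathrm{law}(\omega)$ under $\sum_{i\le j}w_i\omega_i^2$. In particular, $N_1(g)=g$. We parametrize $\nu$ by a real function $\tau$:
$$\nu=(1-\bar\tau)\delta_0+L^{-1}\tau,\qquad \bar\tau=\int\tau .\tag{3.2}$$
Then $\sigma=a\delta_0+h$, where
$$a=(1-\bar\tau)^n,\qquad h=\sum_{j=1}^n\binom nj(1-\bar\tau)^{n-j}N_j(\tau,\dots,\tau).\tag{3.3}$$

DEFINITION 2. For $\beta\ge0$, a weight $W$ is *$\beta$-admissible* if it is a bounded, positive, nondecreasing function of $|w|$, and $W(w)(1+|w|)^{-\beta}$ is nonincreasing in $|w|$.

An important example is
$$V_\beta(w)=\Big(1+\frac{|w|}{1+|w|}\Big)^\beta .$$

LEMMA 2. *There is an integer $k_0\ge\gamma$, depending on $n$, such that for $k\ge k_0$ and $2\le j\le n$,*
$$\|N_j(g_1,\dots,g_j)\|_k\le C\prod_i\|g_i\|_k .$$
*Moreover, for every $\beta$-admissible $W$,*
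$$\|N_j(g,\dots,g)\|_{k,W}\le C\|g\|_{k,W}\|g\|_{k,V_\beta}^{\,j-1}.$$
*The constant depends only on $n$ and $k$.*

3.3. *The logarithmic scale.* Ratios are best handled in the coordinate $x=\log(1+w)$. We write $\hat g(x)=e^xg(e^x-1)$ for the density of $g$ in this coordinate. Then $D$ becomes $\hat g\mapsto-((1-e^{-x})\hat g)'$, and $\int g^2/\rho\,dw=\int\hat g^2/\hat\rho\,dx$. Here $\hat\rho\asymp|x|^{2\kappa-1}$ for $|x|\le1$, and $\hat\rho\asymp e^{-2\kappa x}$ for $x\ge1$.

Define $g^\vee$ and $R(g_1,g_2)$ to vanish for $x<0$ and, for $x>0$, to have the densities
$$\hat g(-x)\qquad\text{and}\qquad\int\hat g_1(x+y)\hat g_2(y)\,dy .$$

LEMMA 3. *On functions vanishing for $x<-1$, the linear map $g\mapsto g^\vee$ and the bilinear map $R$ are bounded in each norm $\|\cdot\|_k$.*

On the $x$ scale, $B(it)B(-it)$ is the Fourier transform of the convolution of $\sigma$ with its reflection. This convolution is symmetric and has mass one. It therefore equals $\delta_0$ as soon as it vanishes for $x>0$. The equation we must solve is
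$$a\,(h1_{\{x>0\}}+h^\vee)+R(h,h)=0.\tag{3.4}$$

**4. Solving the equation.** Because (3.4) concerns only a half-line, we may prescribe $\tau$ on the other half-line. The choice below is designed to produce a renewal density in the right tail.

Fix $k=k_0$, $m=k+2$ and $\lambda=1/500$. Fix a smooth probability density $d$ that is positive on $(\lambda,3\lambda)$ and zero elsewhere. For a large parameter $\alpha$, set
$$\hat\tau_-(x)=-n^{-1}e^{\alpha x}d(-x),\qquad \varepsilon=\alpha^me^{-\alpha\lambda}.$$
Then $\|\tau_-\|_m\le C\varepsilon$. From here on, constants do not depend on $\alpha$. The symbol $\eta$ denotes any quantity bounded in absolute value by $Ce^{-c\alpha}$ with $c>0$, so it absorbs powers of $\alpha$.

PROPOSITION 2. *For large $\alpha$ there is a real $\tau_+\in\mathcal H^m$, vanishing for $x<0$, such that $\tau=\tau_-+\tau_+$ solves* (3.4) *and*
$$\|\tau_++\tau_-^\vee\|_m\le C\varepsilon^2.\tag{4.1}$$

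PROOF. Consider functions $\tau$ that vanish for $x<-3\lambda$. By Lemma 1 and $\theta\ge2/3$, the measure $\nu$ is carried by $w\ge-9\lambda/2$. So is $\sigma$, since $\sum\omega_i^2=1$.

Lemmas 2 and 3 show that the left side of (3.4) is $n\{\tau_++\tau_-^\vee+\Phi(\tau)\}$, where $\Phi$ is a finite sum of bounded multilinear terms of degree at least two on $\mathcal H^m$. The map $\tau_+\mapsto-\tau_-^\vee-\Phi(\tau_-+\tau_+)$ is thus a contraction of a ball of radius $C\varepsilon$. Its fixed point satisfies (4.1). □

The next lemma shows that the linear term governs the left side of $\sigma$, even after exponential tilting. Its proof uses the inequality $1/(n-1)\le1/2$, which fails for $n=2$.

LEMMA 4. *Let $r=h-n\tau_-$ and $W_-=\exp\{(\alpha+1)\max(-x,0)\}$. Then $\|r\|_{m,W_-}=\eta$.*

PROOF. On $x>0$ the norm is $O(\varepsilon)$. On $x<0$ the term $j=1$ of (3.3) leaves an $O(\varepsilon)$ multiple of $\tau_-$, whose weighted norm is $O(\alpha^m)$. It remains to treat $j\ge2$ on $x<0$.

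Use a fixed partition of unity to split $\tau_-$ into finitely many pieces. Each is carried by an interval $y\le-x\le y+\lambda/20$ with $y\ge\lambda$, and has norm at most $C\alpha^me^{-\alpha y}$. Expand $N_j$ accordingly. A term involving only $\tau_+$ vanishes for $x<0$.

Consider a term with $b\ge1$ such pieces, having parameters $y_1\ge\dots\ge y_b$, and $j-b$ copies of $\tau_+$. By Lemma 2 its unweighted norm is at most
$$C\alpha^{mj}\exp\Big\{-\alpha\sum_{i\le b}y_i-\alpha\lambda(j-b)\Big\}.$$

For $a_1\ge a_2\ge\dots\ge a_n\ge0$, the largest eigenvalue of $P\operatorname{diag}(a_i)$ is at most its largest absolute row sum. Hence
$$\sum a_i\omega_i^2\le\theta\Big(a_1+\frac1{n-1}\sum_{i\ge2}a_i\Big)\le\theta\Big(a_1+\frac12\sum_{i\ge2}a_i\Big).$$
Also $-\log(1-z)\le z+\lambda/20$ for $0\le z\le9\lambda/2$. Together with Lemma 1, these bounds show that our term is carried by
$$-x\le y_1+\frac\lambda{10}+\sum_{i=2}^b\Big(\frac{y_i}2+\frac\lambda{40}\Big).$$
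Its weighted norm is therefore at most $C\alpha^{mj}\exp[\alpha\lambda\{1/10-19(j-1)/40\}]=\eta$. □

**5. Positivity of the density.** Smallness of $\tau$ makes $f$ positive in the center but says nothing about its tails. We first find the tail of $\sigma$, and then transfer it to $\tau$.

5.1. *A renewal expansion.* Let $U=\sum_{l\ge1}d^{*l}$ be the renewal density of $d$ [Feller (1971), Chapter XI], and let $\Delta(z)=\int e^{zx}d(x)\,dx$. On $\operatorname{Re}z\le1$, the function $\Delta$ and its derivatives decrease faster than any power of $|z|$. The only zero of $1-\Delta$ in $\operatorname{Re}z\le0$ is a simple one at $0$. We may therefore fix $\zeta\in(0,1)$ so that there is no other zero in $\operatorname{Re}z\le\zeta$.

Invert the transform $\Delta/(1-\Delta)$ of $U$ along $\operatorname{Re}z=\zeta$. This gives
$$U(x)=u_\infty+O(e^{-\zeta x}),\qquad u_\infty=1/\Delta'(0),$$
with the same bound for each derivative of the remainder. Since $d^{*l}>0$ on $(l\lambda,3l\lambda)$, it follows that
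$$\inf_{x\ge3\lambda/2}U(x)>0.\tag{5.1}$$

LEMMA 5. *There is a real $\alpha_0=\alpha+\eta$ such that, uniformly for $x\ge\lambda/2$,*
$$e^{\alpha_0x}\hat h(x)=U(x)+\eta,\qquad |\hat h^{(l)}(x)|\le C\alpha^le^{-\alpha_0x}\quad(l\le k).$$

PROOF. The integral defining $B$ converges for $\operatorname{Re}s<\kappa$. By (3.4) and analytic continuation, $B(s)=1/B(-s)$ for $|\operatorname{Re}s|<\kappa$. This formula continues $B$ meromorphically to the right. Now
$$B(-s)=1-\Delta(s-\alpha)+E(s),\qquad E(s)=a-1+\int e^{-sx}\hat r(x)\,dx .$$

On $x\ge-1$, the function $(d/dx)^l(x^l\hat r)$ is a combination of $\hat r,D\hat r,\dots,D^l\hat r$ with coefficients of polynomial growth. Integration by parts and Lemma 4 therefore give
$$|E^{(l)}(s)|\le\eta|s|^{-l},\qquad l\le m,\quad \kappa/2\le\operatorname{Re}s\le\alpha+1 .$$

By Rouché's theorem, $B(-s)$ has exactly one zero $\alpha_0$ in the strip $\kappa/2\le\operatorname{Re}s\le\alpha+\zeta$. This zero is simple, and it is real by conjugate symmetry. We have $\alpha_0=\alpha+\eta$, and the principal part of $B$ there is $u_0/(\alpha_0-s)$ with $u_0=u_\infty+\eta$.

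Compare $B$ with $B_0(s)=\{1-\Delta(s-\alpha)\}^{-1}$, the transform of $\delta_0+e^{-\alpha x}U(x)\,dx$. In the strip, outside the disc $|s-\alpha|<\zeta/2$, both denominators are bounded away from zero. Also $|\Delta^{(l)}(s-\alpha)|\le C\alpha^l|s|^{-l}$. Thus in that region
$$|(B-B_0)^{(m)}(s)|\le\eta|s|^{-m}.$$

Invert this derivative on $\operatorname{Re}s=\kappa/2$, move the line to $\operatorname{Re}s=\alpha+\zeta$, and divide by $x^m$. For $x\ge\lambda/2$ we obtain
$$\hat h(x)=u_0e^{-\alpha_0x}+e^{-\alpha x}\{U(x)-u_\infty\}+\eta\,e^{-(\alpha+\zeta)x}.$$
The first $m-2=k$ derivatives of the last term obey a bound of the same form. Both claims follow. □

5.2. *The tail of the mixing measure.* Here it is essential that the constant in Lemma 2 does not depend on the weight.

LEMMA 6. *Uniformly for $x\ge3\lambda/2$, we have $ne^{\alpha_0x}\hat\tau(x)=U(x)+\eta$.*

PROOF. Write (3.3) as
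$$h=n(1-\bar\tau)^{n-1}\tau+\mathcal N,\tag{5.2}$$
where $\mathcal N$ collects the terms with $j\ge2$.

We first show that $\|h\|_{k,V_{\alpha+1}}=\eta$. We have $V_1\le2-e^{-|x|}\le\min(2,e^{|x|})$, and $V_1\le e^{|x|-c}$ when $|x|\ge\lambda/2$. On $x<0$ the claim follows from Lemma 4 and the formula for $\tau_-$. On $0<x<\lambda/2$ the norm is at most $C\varepsilon e^{\alpha\lambda/2}$. On $x\ge\lambda/2$ use Lemma 5 and the bound $V_{\alpha+1}\le4e^{(\alpha-1)(x-c)}$.

Put $z(\beta)=\|\tau\|_{k,V_\beta}$. This function is finite and continuous, and $z(0)=O(\varepsilon)$. By (5.2) and Lemma 2,
$$z(\beta)\le\eta+C\{z(\beta)^2+\dots+z(\beta)^n\},\qquad 0\le\beta\le\alpha+1 .$$
For large $\alpha$, this inequality prevents $z$ from reaching a suitable small constant. Hence $z(\alpha+1)=\eta$.

Apply Lemma 2 again and absorb the nonlinear term in (5.2). For every $(\alpha+1)$-admissible $W$ we get
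$$\|\mathcal N\|_{k,W}\le\eta\|\tau\|_{k,W}\le\eta\|h\|_{k,W}.\tag{5.3}$$

Given $x_0\ge3\lambda/2$, take $W=\min\{1,e^{-x_0}(1+|w|)\}^{\alpha+1}$. The part of $\|h\|_{k,W}$ from $x<\lambda/2$ is at most $C\alpha^me^{-(\alpha+1)x_0}$, by the bounds used above. By Lemma 5, the square of the remaining part is at most
$$C\alpha^{2k}\int_0^\infty\min(1,e^{x-x_0})^{2\alpha+2}e^{-2(\alpha_0-\kappa)x}\,dx\le C\alpha^{2k}e^{-2(\alpha_0-\kappa)x_0}.$$

On $[x_0,x_0+1]$ we have $W=1$ and $\hat\rho\asymp e^{-2\kappa x_0}$. Sobolev's inequality on this interval and (5.3) give $|\hat{\mathcal N}(x_0)|\le\eta e^{-\alpha_0x_0}$. Now use (5.2) and Lemma 5. □

PROOF OF THEOREM 1(b). For $w>0$, let $q_w$ be the density of $Z\pm(w\chi^2_{n-1}/\theta)^{1/2}$. Here $Z$ is standard normal, the sign is fair, and the three ingredients are independent. The product of independent $\chi^2_{n-1}$ and $\omega_1^2/\theta$ variables is $\chi_1^2$. Consequently $Eq_{w\omega_1^2}=\varphi_{1+w}$, and (3.1) becomes
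$$f=(1-\bar\tau)\varphi_1+\int_{w<0}\varphi_{1+w}\,L^{-1}\tau_-(w)\,dw+\int_0^\infty q_w\,\tau_+(w)\,dw.\tag{5.4}$$
The middle term is at most $C\varepsilon\varphi_1$ in absolute value. We show that the last term is nonnegative.

By Lemma 6 and (5.1), $\tau_+$ is positive for $x\ge3\lambda/2$. Since $-\tau_-^\vee\ge0$, (4.1) shows that the negative part of $\tau_+$ has mass $O(\alpha^{2m}e^{-2\alpha\lambda})$. In contrast, the interval $8\lambda/5\le x\le9\lambda/5$ has $\tau_+$-mass at least $ce^{-9\alpha\lambda/5}$.

Fix $v$ with $e^{3\lambda/2}-1<\theta(v-1)<e^{8\lambda/5}-1$. The inequality $(y-t)^2\ge y^2/v-t^2/(v-1)$ gives
$$q_w(y)\le Ce^{-y^2/(2v)}\qquad\text{for }0<x\le3\lambda/2 .$$
For a lower bound, restrict the scaled chi variable to the unit interval starting at $\max\{1,|y|w/(\theta+w)\}$. This gives
$$q_w(y)\ge c\exp\Big\{-\frac{y^2}{2(1+w/\theta)}-C|y|\Big\}\ge ce^{-y^2/(2v)}\qquad\text{for }8\lambda/5\le x\le9\lambda/5 .$$

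For large $\alpha$, this interval alone outweighs the negative part of $\tau_+$ in (5.4), at every $y$. Thus $f\ge\varphi_1/2$. Propositions 1 and 2 now give the exact $F$ distribution.

Finally, $\int|f-\varphi_1|=O(\varepsilon)$ by (3.2). Since $\int|y|^pq_w(y)\,dy\asymp(1+w)^{p/2}$, Lemma 6 shows that $f$ has a finite $p$th absolute moment precisely when $p<2\alpha_0$. So $f$ is not normal, and it has all the stated properties once $\alpha$ is large. □

**6. Final comments.** For our examples $Q$ is not a multiple of a chi-squared variable, since its high moments are infinite. The two departures from the chi-squared law cancel in the ratio.

A third sample would expose them. If the two ratios formed from three samples have their normal-theory joint law, then $Q$ is a multiple of a chi-squared variable [Kotlarski (1967)]. Ruben's theorem then forces a symmetric population to be normal.

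We have not treated samples of unequal sizes. The convolution leading to (3.4) is then no longer symmetric, and the freedom to prescribe $\tau_-$ is lost. We also leave open whether a counterexample can have all of its moments finite.

## APPENDIX: PROOFS OF THE ANALYTIC LEMMAS

### A.1. Proof of Lemma 1.

Let $\tilde g_\pm(s)=\int_0^\infty w^sg(\pm w)\,dw$. Under this Mellin transform, $D$ is multiplication by $s$, and $L$ is multiplication by
$$\ell(s)=E|\omega_1|^{2s}=\theta^s\,\frac{\Gamma(s+1/2)\Gamma(\gamma+1/2)}{\Gamma(1/2)\Gamma(s+\gamma+1/2)} .$$
On $\operatorname{Re}s\ge-\kappa$ this function is holomorphic and satisfies
$$|\ell(s)|\asymp\theta^{\operatorname{Re}s}(1+|s|)^{-\gamma}.\tag{A.1}$$

By the theorems of Plancherel and of Paley and Wiener (1934), $g\in\mathcal H^k$ if and only if $(1+s)^k\tilde g_\pm$ belong to the Hardy space $H^2$ of the strip $|\operatorname{Re}s|<\kappa$. The corresponding norms are equivalent. Such a $g$ vanishes for $|w|>T$ if and only if $T^{-s}(1+s)^k\tilde g_\pm$ belong to $H^2$ of the half-plane $\operatorname{Re}s>-\kappa$.

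Define $L^{-1}g$ by the transforms $\tilde g_\pm/\ell$. All the claims follow from (A.1). □

### A.2. Proof of Lemma 2.

We begin with an oscillatory integral. The Morse lemma with parameters and the stationary phase bound used here are standard; see Hörmander (1990), Section 7.7.

LEMMA A.1. *Let $J(s)=E\prod_{i\le j}|\omega_i|^{2s_i}$. There are constants $C$ and $K$, depending only on $n$, such that for $|\operatorname{Re}s_i|\le\kappa$,*
$$|J(s)|\le C(1+|s_1|)^{-\gamma}A^K,\qquad A=\prod_{i\ge2}(1+|s_i|).$$

PROOF. We may take $j=n$. By a partition of unity it suffices to integrate near a point $\omega^\circ$ of the sphere. Let $I=\{i:\omega_i^\circ=0\}$, so that $|I|\le n-2$. Any $n-1$ coordinates are linearly independent on the zero-sum subspace. Hence $y=(\omega_i)_{i\in I}$ extends to local coordinates $(y,z)$, with $z$ of dimension $n-2-|I|$.

The integrand is $\prod_{i\in I}|y_i|^{2s_i}$ times a smooth function. In particular $J$ is bounded, and we may assume that $t=\operatorname{Im}s_1$ satisfies $|t|\ge1$.

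If $1\in I$, integrating by parts $l$ times in $y_1$ gives the bound $C(A/|t|)^l$. If $1\notin I$, the phase $\Psi=\log\omega_1^2$ is smooth. When $\nabla_z\Psi(\omega^\circ)\ne0$, integration by parts in $z$ gives the same bound.

In the remaining case, $\omega^\circ$ is a critical point of the nonzero linear function $\omega_1$ on the subsphere $y=0$. It is therefore a nondegenerate maximum of $\Psi$ there. This includes the case in which there is no $z$ variable. After a change of $z$ we have $\Psi=\Psi_0(y)-|z|^2$.

For $i\in I$, the vector $e_i-(n-|I|)^{-1}\sum_{l\notin I}e_l$ is tangent to the sphere at $\omega^\circ$. Among the $y$ coordinates it changes only $y_i$, and its first coordinate is nonzero. Thus $\partial\Psi_0/\partial y_i\ne0$ near $0$.

Integration in $z$ leaves an amplitude bounded by $C|t|^{-(n-2-|I|)/2}$ times a power of $A$. The same holds for each of its $y$ derivatives. Now cut each $y_i$ smoothly at the scale $|t|^{-3/4}$.

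The part in which all the $y_i$ are small contributes the further factor $|t|^{-(3/4)(1-2\kappa)|I|}\le|t|^{-|I|/2}$. In every other part we integrate by parts in a variable $y_i$ that is not small. Each integration gains $|t|^{-1/4}$ at the cost of a power of $A$, so finitely many suffice. □

Let $F$ be the image of $\bigotimes_iL^{-1}g_i\otimes\mathrm{law}(\omega)$ under $p=(w_i\omega_i^2)_{i\le j}$. Let $S$ denote the image under $p\mapsto\sum p_i$. Then $N_j=SF$. Since $S$ commutes with dilations,
$$D^lN_j=SF_l,\qquad F_l=(D_1+\dots+D_j)^lF .$$

Put $g_i^*=(1+D)^kg_i$. On each orthant, the Mellin transform of $F_l$ is the product of those of the $g_i^*$, multiplied by
$$\frac{(s_1+\dots+s_j)^l\,J(s)}{\prod_i\ell(s_i)(1+s_i)^k}.$$
Take $k_0\ge K+\gamma$, and apply Lemma A.1 with the largest $|s_i|$ in the first position. By (A.1), this multiplier is bounded for $l\le k$ and $|\operatorname{Re}s_i|\le\kappa$. Plancherel's theorem on the lines $\operatorname{Re}s_i=\pm\kappa$ gives
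$$\int|F_l|^2\prod_i\frac{W_i(p_i)^2}{\rho(p_i)}\,dp\le C\prod_i\|g_i^*\|_{0,W_i}^2\tag{A.2}$$
when every $W_i=1$.

If $g_i^*$ vanishes for $|w|>T_i$, so does $g_i$, by the criterion in Section A.1. Then $F_l$ vanishes for $|p_i|>T_i$, by Lemma 1 and $\omega_i^2\le\theta$. By multilinearity, the restriction of $F_l$ to $\{|p_i|>T_i\text{ for all }i\}$ depends only on the restrictions of the $g_i^*$ to $|w|>T_i$.

Thus (A.2) holds with the same constant for $W_i=1_{\{|w|>T_i\}}$. Integration over the $T_i$ extends it to all bounded weights that are nondecreasing in $|w|$.

The function $\rho$ is integrable, decreasing in $|w|$, and satisfies $\rho(w/2)\le C\rho(w)$. Hence $\rho^{*j}\le C\rho$. The Cauchy–Schwarz inequality on each set $\sum p_i=w$ gives
$$\|SF_l\|_{0,W}^2\le C\int W\Big(\sum p_i\Big)^2|F_l|^2\prod_i\rho(p_i)^{-1}\,dp .$$
With $W=1$, this and (A.2) prove the first claim.

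For the second claim, suppose that $|p_1|$ is the largest of the $|p_i|$. Admissibility gives
$$W\Big(\sum p_i\Big)\le W(p_1)\Big(\frac{1+\sum|p_i|}{1+|p_1|}\Big)^\beta\le W(p_1)\prod_{i\ge2}V_\beta(p_i).$$
Apply (A.2), and sum over the position of the largest coordinate. □

### A.3. Proof of Lemma 3.

We work on the $x$ scale, omit hats, and set $\rho=0$ for $x<-1$. On $|x|\le1$, reflection changes the vector field $(1-e^{-x})\,d/dx$ by a smooth positive factor, and changes $\rho$ by a bounded factor. This proves the claim for $g^\vee$.

Next, $R(\rho,\rho)\le C\rho$. Indeed, for $0<x\le2$ one of $|y|$ and $|x+y|$ is at least $x/2$, while for $x>2$ we have $x+y\ge x-1$. The Cauchy–Schwarz inequality now gives $\|R(g_1,g_2)\|_0\le C\|g_1\|_0\|g_2\|_0$.

Finally, the identity $1-e^{-x}=(1-e^{-x-y})-e^{-x}(1-e^{-y})$ yields
$$DR(g_1,g_2)=R(Dg_1,g_2)+e^{-x}R(g_1,Dg_2)-e^{-x}R\big(g_1,(1-e^{-\cdot})g_2\big).$$
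Multiplication by $e^{-x}$ is bounded in each norm on functions carried by $x\ge-1$. Induction on $k$ completes the proof. □

## REFERENCES

BONDESSON, L. (1983). When is the $t$-statistic $t$-distributed? *Sankhyā Ser. A* **45** 338–345.

BOX, G. E. P. (1953). Non-normality and tests on variances. *Biometrika* **40** 318–335.

CRAMÉR, H. (1936). Über eine Eigenschaft der normalen Verteilungsfunktion. *Math. Z.* **41** 405–414.

EJSMONT, W. and LEHNER, F. (2017). Sample variance in free probability. *J. Funct. Anal.* **273** 2488–2520.

FELLER, W. (1971). *An Introduction to Probability Theory and Its Applications* **II**, 2nd ed. Wiley, New York.

HÖRMANDER, L. (1990). *The Analysis of Linear Partial Differential Operators* **I**, 2nd ed. Springer, Berlin.

KAGAN, A. M., LINNIK, YU. V. and RAO, C. R. (1973). *Characterization Problems in Mathematical Statistics*. Wiley, New York.

KOTLARSKI, I. (1962). On pairs of independent random variables whose quotients follow some known distribution. *Colloq. Math.* **9** 151–162.

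KOTLARSKI, I. (1967). On characterizing the gamma and the normal distribution. *Pacific J. Math.* **20** 69–76.

LAHA, R. G. (1958). An example of a nonnormal distribution where the quotient follows the Cauchy law. *Proc. Natl. Acad. Sci. USA* **44** 222–223.

LAHA, R. G. (1964). On a problem connected with beta and gamma distributions. *Trans. Amer. Math. Soc.* **113** 287–298.

MAULDON, J. G. (1956). Characterizing properties of statistical distributions. *Quart. J. Math. Oxford Ser. (2)* **7** 155–160.

PALEY, R. E. A. C. and WIENER, N. (1934). *Fourier Transforms in the Complex Domain*. Amer. Math. Soc., New York.

RUBEN, H. (1974). A new characterization of the normal distribution through the sample variance. *Sankhyā Ser. A* **36** 379–388.
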